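\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\up}{\mathsf{U}}
\newcommand{\dn}{\mathsf{D}}

\begin{document}
\title{The exact maximum of $K_r+I_r$ in graphs with a given number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $r\ge4$, $n$ and $m$, we determine the largest possible number of $r$-vertex cliques and independent sets in a graph with $n$ vertices and $m$ edges, and we describe all graphs that attain it. The case $r=3$ is due to Olpp, and Balogh, Grzesik, Lidick\'y, Molla, Mubayi and Volec found the asymptotic answer for fixed $r$. In contrast with the case $r=3$, colex graphs and their complements do not always attain the maximum.
\end{abstract}

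MSC2020 05C35, 05C75

\section{Introduction}

Let $K_r(G)$ and $I_r(G)$ be the numbers of cliques and of independent sets with $r$ vertices in a graph $G$, and put $\Psi_r(G)=K_r(G)+I_r(G)$. We write $M_r(n,m)$ for the maximum of $\Psi_r$ over graphs with $n$ vertices and $m$ edges, and set $\overline m=\binom n2-m$. Taking complements shows that $M_r(n,m)=M_r(n,\overline m)$.

Goodman~\cite{Goodman} raised the problem of finding $M_3(n,m)$, and Olpp~\cite{Olpp} solved it. It is equivalent to maximizing the sum of the squared degrees, which Ahlswede and Katona~\cite{AK} had done earlier; see~\cite{AFNW} for a description of all extremal graphs. The tradeoff between cliques and independent sets with no constraint on the edges was studied in~\cite{BCP,FKKT,HLNPS}. Recently, Balogh, Grzesik, Lidick\'y, Molla, Mubayi and Volec~\cite{BGLMMV} proved that, for fixed $r$ and $n\to\infty$,
\begin{equation}\label{eq:asymptotic}
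M_r(n,m)=\left(\gamma^r+(1-\gamma)^r+r\gamma(1-\gamma)^{r-1}+o(1)\right)\binom nr,
\qquad\text{where }\gamma=\sqrt{\max\{m,\overline m\}\Big/\tbinom n2}.
\end{equation}
We determine $M_r(n,m)$ exactly, together with all extremal graphs, for every $r\ge4$ and all $n$ and $m$.

Write
\begin{equation}\label{eq:ktu}
m=\binom k2+t\quad\text{with }0\le t<k,\qquad\text{and}\qquad u=n-k.
\end{equation}
Both of our constructions add $t$ edges between a clique on $k$ vertices and an independent set on the other $u$ vertices. In the \emph{colex graph} $C(n,m)$, one vertex of the independent set is joined to $t$ vertices of the clique. The graph $P(n,m)$ is defined when $t<2u$. In it, one vertex of the clique is joined to $t_1=\min\{t,u\}$ vertices of the independent set, and a second one is joined to $t_2=t-t_1$ of them. For $r\ge4$,
\begin{align}
\Psi_r(C(n,m))&=\binom kr+\binom ur+k\binom u{r-1}+\binom t{r-1}-t\binom{u-1}{r-2},\label{eq:C}\\
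\Psi_r(P(n,m))&=\binom kr+\binom ur+(k-2)\binom u{r-1}+\binom{u-t_1}{r-1}+\binom{u-t_2}{r-1}.\label{eq:P}
\end{align}
Let $f_r(n,m)$ be the larger of these two numbers, or the first one if $t\ge2u$.

\begin{theorem}\label{thm:main}
For all integers $r\ge4$, $n\ge2$ and $0\le m\le\binom n2$,
\[
M_r(n,m)=\max\{f_r(n,m),f_r(n,\overline m)\},
\]
and $M_r(n,m)=f_r(n,m)$ if $m-\overline m\ge n$. Moreover, for every graph $G$ with $n$ vertices and $m$ edges, there is a graph $G^*$ among $C(n,m)$, $P(n,m)$, $\overline{C(n,\overline m)}$ and $\overline{P(n,\overline m)}$ such that $\Psi_s(G^*)\ge\Psi_s(G)$ for all $s\ge3$ simultaneously.
\end{theorem}

Changing one edge changes $\Psi_r$ by at most $\binom{n-2}{r-2}$, so Theorem~\ref{thm:main} implies~\eqref{eq:asymptotic}. Its last assertion also gives the maximum of every non-negative combination of the $\Psi_s$, such as the total number of cliques and independent sets.

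For $r=3$, one of $C(n,m)$ and $\overline{C(n,\overline m)}$ is always extremal, and $P(n,m)$ with $t\le u$ ties with $C(n,m)$; see~\cite{AFNW}. For $r\ge4$ and $t\le u$, subtracting~\eqref{eq:C} from~\eqref{eq:P} gives
\[
\sum_{i=0}^{t-1}\left[\binom{u-1}{r-2}-\binom i{r-2}-\binom{u-1-i}{r-2}\right],
\]
which is positive whenever $t\ge2$ and $u\ge r-1$. For example, $M_4(9,18)=20$, while $C(9,18)$ and its complement give $19$. When $|m-\overline m|<n$, the larger of $m$ and $\overline m$ need not give the maximum: $f_4(10,21)=42$, but $f_4(10,24)=41$.

\begin{theorem}\label{thm:graphs}
Let $r\ge4$, and let $G$ be a graph with $n$ vertices and $m$ edges such that $\Psi_r(G)=M_r(n,m)>0$. After possibly replacing $G$ by $\overline G$ and $m$ by $\overline m$, one of the following holds, with $k,t,u$ as in~\eqref{eq:ktu}:
\begin{enumerate}
\item[(i)] $G$ is isomorphic to $C(n,m)$ or $P(n,m)$;
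\item[(ii)] $t\le r-2$, $u\le r-2$, and $G$ contains a clique on $k$ vertices.
\end{enumerate}
\end{theorem}

Every graph in~(ii) has $\Psi_r=\binom kr$, so comparing the values~\eqref{eq:C} and~\eqref{eq:P} at $m$ and $\overline m$ yields the complete list of extremal graphs.

As in~\cite{BGLMMV,HLNPS}, we first pass to threshold graphs. Encoding these graphs by lattice paths or diagrams is standard~\cite{AFNW,BCP,FKKT}, and moving cells of a diagram is the usual approach to the case $r=3$; see~\cite{AK,KR}. Our proof rests on four operations on such paths, each of which preserves the number of edges and decreases none of the $\Psi_s$.

\medskip
{\bf Generative AI statement:} This paper was written by an AI model. No proof relies on a computer calculation.

\subsection{Tools}

For distinct vertices $v,w$ of $G$, the \emph{Kelmans transformation}~\cite{Kelmans} produces the graph $G_{vw}$ in which the edge $vz$ is replaced by $wz$ for each $z\in N(v)\setminus(N(w)\cup\{w\})$. It preserves the number of edges, and $\overline{G_{vw}}=(\overline G)_{wv}$. A graph is a \emph{threshold graph} if its vertices can be ordered so that each vertex is adjacent to all or to none of the later ones.

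\begin{theorem}[Csikv\'ari~\cite{Csikvari}, Theorems 2.6(a) and 5.10; see also~\cite{HLNPS}, Section 2]\label{thm:kelmans}
A Kelmans transformation decreases neither $K_r$ nor $I_r$, for any $r$. Every graph can be turned into a threshold graph by finitely many such transformations.
\end{theorem}

A \emph{walk} is a sequence of \emph{heights} $h=(h_0,\dots,h_{n-1})$ with $h_0=0$ and $|h_i-h_{i-1}|=1$. We call the index $i$ the \emph{time}, and write $\up$ and $\dn$ for up-steps and down-steps. The \emph{coordinates} $x_i=(i+h_i)/2$ and $y_i=(i-h_i)/2$ count the up-steps and down-steps made by time $i$. Put $X=x_{n-1}$ and $Y=y_{n-1}$. A \emph{peak} is a time at which a maximal run of up-steps ends, and a \emph{valley} is a time at which a maximal run of down-steps ends. The time $n-1$ is allowed in both definitions.

The \emph{graph of $h$} has vertices $1,\dots,n$, and for $i<j$ the pair $ij$ is an edge exactly when the $i$th step goes up. Every threshold graph arises in this way, and $-h$ gives the complement. Counting sets by their last vertex, we see that the graph $G$ of $h$ satisfies
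\begin{equation}\label{eq:counts}
K_r(G)=\sum_{i=0}^{n-1}\binom{x_i}{r-1},\qquad I_r(G)=\sum_{i=0}^{n-1}\binom{y_i}{r-1}.
\end{equation}
In particular, if $G$ has $m$ edges, then the \emph{sum} $\sigma(h)=\sum_i h_i$ equals $m-\overline m$.

A \emph{weight function} is a non-decreasing convex function $a\colon\mathbb Z_{\ge0}\to\mathbb R$. Given $a$, let
\[
A(x)=\sum_{0\le j<x}a(j),\qquad V_a(h)=\sum_{i=0}^{n-1}\bigl(A(x_i)+A(y_i)\bigr).
\]
Then $V_a(-h)=V_a(h)$, and the weight function $a(x)=\binom x{r-2}$ gives $V_a(h)=\Psi_r(G)$.

A \emph{cell} is a pair $(x,y)$ of non-negative integers with $x+y\le n-2$. It lies in \emph{row} $x$ and \emph{column} $y$, and has \emph{time} $x+y+1$, \emph{level} $x-y$ and \emph{weight} $a(x)-a(y)$. It is \emph{filled} if $h_{x+y+1}>x-y$, and \emph{empty} otherwise. Equivalently, it is filled if the $(x+1)$st up-step exists and is preceded by at most $y$ down-steps. A set of cells is the set of filled cells of a walk if and only if it is \emph{monotone}, meaning that with $(x,y)$ it contains every cell $(x',y')$ such that $x'\le x$ and $y'\ge y$. The filled cells of time $i$ are those with $x<x_i$. Hence there are $m$ filled cells, and
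\begin{equation}\label{eq:cells}
V_a(h)=\sum_{i=0}^{n-1}A(i)+\sum_{(x,y)\text{ filled}}\bigl(a(x)-a(y)\bigr).
\end{equation}
Throughout, $T(z)=z(z+1)/2$.

\section{Proof of Theorem~\ref{thm:main}}

Let $h\ne h'$ be walks with the same length and the same sum. Let $\tau$ be the last time at which they differ, and let $\mu=\max\{x_\tau,y_\tau,x'_\tau,y'_\tau\}$. We say that $h'$ \emph{improves} $h$ if
\begin{enumerate}
\item[(I1)] $V_a(h')\ge V_a(h)$ for every weight function $a$, and
\item[(I2)] $\mu$ occurs more often among the $2n$ coordinates of $h'$ than among those of $h$.
\end{enumerate}
Condition (I2) holds whenever $|h'_\tau|>|h_\tau|$, because then $\mu$ occurs by time $\tau$ in $h'$ but not in $h$. Numbers larger than $\mu$ occur only after time $\tau$, and so equally often in both walks. Thus an improvement increases the vector of multiplicities of the coordinates in the colexicographic order, and every sequence of improvements terminates. A walk with no improvement is \emph{final}. If $h$ is final, then so is $-h$.

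\begin{proposition}\label{prop:final}
Let $h$ be a final walk with $h_{n-1}\ge0$ whose graph has $m$ edges. Then this graph is $C(n,m)$ or $P(n,m)$, with $k=X+1$ and $u=Y$. Moreover, $\sigma(h)>-n$.
\end{proposition}

Theorem~\ref{thm:main} follows from the proposition. Given $G$, apply Theorem~\ref{thm:kelmans}, and then improve the resulting walk until it becomes a final walk $h$. This preserves the number of edges and decreases no $\Psi_s$. By Proposition~\ref{prop:final}, applied to $h$ or $-h$, the graph of $h$ is one of the four listed graphs. If $m-\overline m\ge n$, then $\sigma(-h)\le-n$. The proposition then forces $h_{n-1}>0$, so the graph of $h$ is $C(n,m)$ or $P(n,m)$.

\begin{proof}[Proof of Proposition~\ref{prop:final}]
We use the four improvements constructed in Section~\ref{sec:improve}.

All cells with $y\ge Y$ are filled. They account for the edges of the clique on $X+1$ vertices formed by the up-steps and the vertex $n$. Call the other filled cells \emph{extra}. An extra cell $(x,y)$ represents the edge between the $(x+1)$st up-step and the $(y+1)$st down-step. If all extra cells lie in one column, then the graph is $C(n,m)$. If there are at most $X$ extra cells, and they either all lie in row $0$ or consist of $Y$ cells of row $0$ and fewer than $Y$ cells of row $1$, then the graph is $P(n,m)$. In each case $k=X+1$ and $u=Y$.

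Cut $h$ at its zeros into \emph{excursions}, which return to $0$, and possibly a \emph{tail}, which does not. The \emph{amplitude} of an excursion is the maximum of $|h|$ on it. An excursion is \emph{small} if its amplitude is $1$, and \emph{large} otherwise.

Extend $h$ for the moment by $h_n=h_{n-2}$. Neither $h$ nor $-h$ has consecutive entries
\[
v+2,\ v+1,\ v,\ v+1\quad(v\ge0)\qquad\text{or}\qquad 2,\ 1,\ 0,\ -1,\ 0.
\]
Otherwise Lemma~\ref{lem:exchange} would apply, with $l$ the time of the last of these entries, $j=l-2$, and $i$ the last time before $j$ with $h_i=h_j$. Therefore, once $|h|$ decreases twice in a row, the unextended walk continues in the same direction until it is two units past $0$. This has two consequences.
\begin{itemize}
\item Every large excursion is followed by a large excursion or a tail of the opposite sign.
\item Every step that decreases $|h|$ either belongs to the straight return to $0$ that ends an excursion, or is adjacent to no other such step. We call the steps that are not part of such a return \emph{dips}. Within one excursion or tail, successive dips end at non-decreasing values of $|h|$.
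\end{itemize}

\medskip\noindent\emph{Case 1: there is no large excursion.}
The tail, if any, is positive, so all heights are at least $-1$ and $\sigma(h)>-n$. If there is no down-step, the graph is complete. Otherwise let $j$ be the last valley. Suppose that $h_j\ge0$. Every earlier peak has height at most $h_j+1$, so Lemma~\ref{lem:peak}(a) shows that there is no peak before time $j-1$. All extra cells then lie in column $Y-1$, and the graph is $C(n,m)$.

Suppose that $h_j=-1$. Then $h$ consists of $b\ge1$ small excursions, the last of them negative, followed only by up-steps. Assume that $b\ge3$. If all excursions are negative, then Lemma~\ref{lem:peak}(a) applies to $-h$, with the peak $1$ and the valley $4$. Otherwise, reorder the excursions so that the last is positive; this changes neither $\sigma$ nor any $V_a$. The new walk has a peak of height at most $1$ at a time at most $3$, and a valley of height $0$ at time $2b$. The operation in Lemma~\ref{lem:peak}(a) now gives a walk that improves $h$ itself, since it last differs from $h$ at time $2b$, where it has height $2$.

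Hence $b\le2$, and the steps are $\dn\up$, $\dn\up\dn\up$ or $\up\dn\dn\up$, followed by up-steps. There are respectively $0$, $1$ or $2$ extra cells, all in row $0$, and the graph is $P(n,m)$.

\medskip\noindent\emph{Case 2: there is a large excursion.}
Now $h$ ends with a negative excursion of some amplitude $L\ge2$ and a positive tail. Put $H=h_{n-1}\ge1$. These two pieces contain at most one dip in total. Indeed, given two dips, Lemma~\ref{lem:peak}(a) applies to the peak at the earlier dip and the valley at the later one. Here we use $h$ if the later dip is in the tail, and $-h$ otherwise. Let $-N$ be the sum of the heights on the two pieces. Their steps have one of the following forms:
\[
\begin{array}{llll}
\text{(F1)}&\dn^L\up^{L+H},&&N=L^2-T(H);\\[2pt]
\text{(F2)}&\dn^L\up^{L+v+1}\dn\up^{H-v},&1\le v\le H,&N=L^2-T(H)-2v-1;\\[2pt]
\text{(F3)}&\dn^{v+1}\up\dn^{L-v}\up^{L+H},&1\le v\le L-1,&N=L^2-T(H)+2v+1.
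\end{array}
\]
Lemma~\ref{lem:reflect} gives $N<2L+H$. Since $N\ge L^2-T(H)-2H-1$, it follows that $L^2-2L\le T(H)+3H$. If $H\le L-3$, this implies $L^2-5L+12\le0$, which is impossible. Thus
\begin{equation}\label{eq:NH}
N<2L+H\le n-1\qquad\text{and}\qquad H\ge L-2.
\end{equation}

If the last excursion is preceded by another one, then that excursion has amplitude at most $L-1$. Otherwise it is large, and hence positive. Extend $h$ by $h_n=H+1\ge L-1$, and let $j$ be the time at which the straight return of this positive excursion reaches $L-1$. Let $i$ and $l$ be the previous and the next visit to height $L-1$. Then $|h|\le L$ on $[j,l]$ and $h_{l-1}=L-2$, contrary to Lemma~\ref{lem:exchange}(a).

Consider the form (F2). If there is an earlier excursion, then the last peak before the tail has height at most $L-1$, and the walk descends straight from it to $-L$. By~\eqref{eq:NH}, one of the two parts of Lemma~\ref{lem:peak} applies to this peak and the valley at the dip. Therefore (F2) is the whole walk. Its graph is $C(n,m)$, and $\sigma(h)=-N>-n$.

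In the forms (F1) and (F3), let $p=Y-L$ be the number of up-steps before the last valley. Let $R$ be the set of filled cells with $y\le Y-2$, ordered as in Lemma~\ref{lem:rows}. It lies in the rows $x<p$. If the $(x+1)$st up-step ends at height $g$, where $x<p$, then row $x$ of $R$ has the levels $x-Y+2,\dots,g-1$, so its size is
\begin{equation}\label{eq:row}
g+(L-1)+(p-1-x).
\end{equation}
If the second-to-last excursion were large, it would supply two rows with at least $L$ cells each. The first $2L-1$ cells of $R$ would then come from up-steps in the last two excursions. Their levels would be below $L-1$, contrary to Lemma~\ref{lem:rows}. So all excursions but the last are small. All levels in $R$ are then at most $0$, and Lemma~\ref{lem:rows} gives $|R|\le2L-2$.

By~\eqref{eq:row}, two small excursions would supply at least $(L-1)+L$ cells. Hence there is at most one, so $p\le2$ and $\sigma(h)\ge-N-1>-n$. The number of extra cells is
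\[
|R|+p\le 2L-2+p\le L+H+p=X.
\]
If $p\le1$, they all lie in row $0$. If $p=2$, there are both a small excursion and a dip. The small excursion is positive, since otherwise Lemma~\ref{lem:peak}(a) applies to $-h$, with the peak $1$ and the valley at the dip. Thus row $0$ has $Y$ extra cells and row $1$ has fewer. In both cases the graph is $P(n,m)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:graphs}}

Turn $G$ into a threshold graph $G_1$ by Kelmans transformations, and improve its walk until it is final. Let $G^*$ be the graph of the final walk. Complementing all these graphs if necessary, we may assume that the final walk has $X\ge Y$. By Proposition~\ref{prop:final}, $G^*$ is $C(n,m)$ or $P(n,m)$, with $k=X+1$ and $u=Y$. Since $\Psi_r(G^*)>0$, equation~\eqref{eq:counts} gives $k\ge r$.

As $G$ is extremal, every step preserves $\Psi_r$. By Theorem~\ref{thm:kelmans}, each Kelmans transformation then preserves both $K_r$ and $I_r$. By Lemma~\ref{lem:equality}, each improvement alters the walk only at times when all old and new coordinates are at most $r-2$. It therefore preserves $K_r$ and $I_r$ as well, and it preserves $X$ and $Y$ because $\Psi_r>0$. Consequently $K_r(G)=K_r(G^*)$, and $G_1$ has a clique on $k$ vertices and an independent set on $u+1$ vertices. By Lemma~\ref{lem:clique}, $G$ has a clique $Q$ on $k$ vertices, and if $u\ge r-1$, then $G$ also has an independent set on $u+1$ vertices. Put $W=V(G)\setminus Q$.

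Suppose first that $K_r(G)>\binom kr$. Then $G^*=C(n,m)$, $t\ge r-1$, and $K_r(G)=\binom kr+\binom t{r-1}$. Order the vertices with $Q$ first, and let $d_1,\dots,d_u$ be the numbers of earlier neighbors of the vertices of $W$. We have $\sum_i d_i=t$, and counting cliques by their last vertex gives $\binom t{r-1}\le\sum_i\binom{d_i}{r-1}$. This forces a single vertex of $W$ to be incident with all $t$ edges not contained in $Q$. Equality also forces its neighbors to be pairwise adjacent, so they lie in $Q$. Hence $G\cong C(n,m)$.

Now suppose that $K_r(G)=\binom kr$. If $u\le r-2$, then $I_r(G)=0$, and comparison with $C(n,m)$ gives $t\le r-2$. This is outcome~(ii).

It remains to treat $u\ge r-1$. Either $G^*=P(n,m)$ or $t\le r-2<u$, so $P(n,m)$ is defined. An independent set on $u+1$ vertices must contain $W$, so $W$ is independent. Let $n_i$ be the number of vertices of $Q$ with at least $i$ neighbors in $W$. Then $n_1\ge\dots\ge n_u$, these numbers sum to $t$, and
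\[
\binom ur+k\binom u{r-1}-I_r(G)=\sum_{i=1}^u n_i\binom{u-i}{r-2}
=\sum_{c=1}^{u-r+2}\binom{u-c-1}{r-3}(n_1+\dots+n_c).
\]
Every partial sum $n_1+\dots+n_c$ is minimized when the $n_i$ are as equal as possible, as they are in $P(n,m)$. All coefficients on the right are positive, so $n_1,\dots,n_{u-r+2}$ take the same values in $G$ as in $P(n,m)$. If $t\le u$, then $n_1\le1$, and $G\cong P(n,m)$. If $t>u$, then $G^*=P(n,m)$ is extremal, so Lemma~\ref{lem:CP} gives $t-u+1\le u-r+2$. Thus $n_1=\dots=n_{t-u}=2$ and $n_{t-u+1}=1$. The remaining $n_i$ equal $1$ because the total is $t$, and again $G\cong P(n,m)$. \qed

\section{Auxiliary improvements}\label{sec:improve}

This section constructs the four improvements. The first moves large heights to later times without changing the multiset of heights.

\begin{lemma}\label{lem:exchange}
Extend a walk $h$ by one further step to a height $h_n$. Suppose that $0\le i<j<l\le n$ and $h_i=h_j=h_l=c\ge0$, that $h\ge c$ on $[i,j]$, and that $|h|\le c+1$ on $[j,l]$. Then the original walk is not final, provided that
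\begin{enumerate}
\item[(a)] $|h_{l-1}|\le c$, or
\item[(b)] $l=j+2$ and $(h_{j-2},\dots,h_{j+2})=(2,1,0,-1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging the blocks $(h_i,\dots,h_{j-1})$ and $(h_j,\dots,h_{l-1})$ gives a walk $h'$ with the same sum. Both blocks have even length. The exchange is therefore a product of transpositions, each swapping an entry $g$ of the first block, at some time $s$, with an entry $g'$ of the second block, at time $s+2$. Since $g\equiv g'\pmod2$, we have $|g'|\le g\le s$. The formula for $V_a$ makes sense for the intermediate sequences, and the transposition changes it by
\[
a\left(\frac{s+g}2\right)+a\left(\frac{s-g}2\right)-a\left(\frac{s+g'}2\right)-a\left(\frac{s-g'}2\right).
\]
This is non-negative by convexity, which proves (I1).

In both cases $\tau=l-1$ and $h'_\tau=h_{j-1}=c+1$, so (I2) is immediate in case~(a). In case~(b), the number $\mu=j/2+1$ occurs once among the coordinates of $h$ up to time $\tau$, while $x'_j=x'_{j+1}=\mu$.
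\end{proof}

\begin{lemma}\label{lem:peak}
Suppose that $h$ has a peak $i$ and a valley $j\ge i+2$ with $h_j\ge0$. Then $h$ is not final, provided that
\begin{enumerate}
\item[(a)] $h_i\le h_j+2$, or
\item[(b)] $h_j+2<h_i\le h_{n-1}+2$, the walk descends straight from time $i$ to height $h_j$, and all steps after time $j$ go up.
\end{enumerate}
\end{lemma}

\begin{proof}
If a cell $(x',y')$ has a later time than $(x,y)$ and level at least $g=\max\{0,x-y\}$, then its weight is at least that of $(x,y)$. Indeed, $x'\ge x$, and so
\[
a(x')-a(y')\ge a(x')-a(x'-g)\ge a(x)-a(x-g)\ge a(x)-a(y).
\]
In case~(a), decrease $h_i$ by $2$ and increase $h_j$ by $2$. This empties a cell of level $h_i-1$ and fills a later cell of level $h_j+1$. In case~(b), put $s=h_i-h_j-1$, decrease $h_i,\dots,h_{i+s-1}$ by $2$, and increase $h_j,\dots,h_{j+s-1}$ by $2$. This empties one cell at each of the levels $h_j+1,\dots,h_i-1$, and fills a later cell at each of them.

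In both cases the result is a walk with the same sum, and (I1) follows from~\eqref{eq:cells}. The last change increases a non-negative height, so (I2) holds.
\end{proof}

The next operation fills cells until the sum of the last two pieces has been negated, and then reflects that part of the walk.

\begin{lemma}\label{lem:reflect}
Suppose that, from one of its zeros on, the steps of $h$ have the form \textup{(F1)}, \textup{(F2)} or \textup{(F3)}, with $L\ge2$ and $H\ge1$. If $N\ge2L+H$, then $h$ is not final.
\end{lemma}

\begin{proof}
We change only the part of $h$ after this zero. If the zero is at time $2q$, then $x\mapsto a(q+x)$ is again a weight function, so we may assume that $q=0$.

Order the empty cells by decreasing $y$, and within a column by increasing $x$. Let $Z$ consist of the first $N$ of them. Filling $Z$ gives a monotone set, whose walk has sum $-N+2N=N$. Let $h'$ be the negative of that walk, so that $\sigma(h')=\sigma(h)$. Column $Y-1$ has at most $L+H+1\le N$ empty cells, so $(X,Y-1)\in Z$. Thus $|h'_{n-1}|\ge H+2$, and (I2) holds. By~\eqref{eq:cells}, it remains to show that $Z$ has non-negative total weight.

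We first show that the sum $S$ of the levels in $Z$ is non-negative. Let $\mathcal S(L,H)$ be the concatenation of the blocks of consecutive integers
\begin{equation}\label{eq:blocks}
(-L+i,\ \dots,\ H+2i-1),\qquad i=1,\dots,L.
\end{equation}
It has $L(L+H)+T(L)\ge L^2+2L>N$ terms, so every initial segment considered below contains at most $L-1$ complete blocks.

In the form (F1), the levels of the empty cells, in our order, are $\mathcal S(L,H)$. Lemma~\ref{lem:sum} with $d=0$ gives $S\ge0$.

In the form (F2), the levels are the $d=H+1-v$ positive numbers $v+1,\dots,H+1$, followed by $\mathcal S(L,H+2)$. From the latter sequence, $Z$ takes $N-d=L^2-T(H+2)+d$ terms. If these include a complete block, their sum is non-negative by Lemma~\ref{lem:sum}. Otherwise they are $N-d\ge2L-1$ consecutive integers starting at $1-L$, and their sum is again non-negative.

In the form (F3), the levels of the empty cells outside row $0$ begin with $\mathcal S(L,H)$, one block for each column. Suppose that $Z$ takes exactly $j\ge1$ complete blocks, and $z$ cells of row $0$. The empty cells of row $0$ are the $(0,y)$ with $y\le v$. Their levels are at least $-v$, and none lies in the first column $Y-1=L$. Hence $z\le\min\{j,v+1\}$. Lemma~\ref{lem:sum}, with $d=2v+1-z\ge v$, gives $S\ge jd-zv\ge0$.

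We now pass from levels to weights. Put $\beta=Y-1$, and let $\alpha$ be the smaller of $Y-2$ and the least index of a column meeting $Z$. Write $a=\ell+b$, where $\ell$ is the affine function agreeing with $a$ at $\alpha$ and $\beta$. The slope $\lambda$ of $\ell$ is non-negative. The function $b$ vanishes at $\alpha$ and $\beta$, is non-positive between them, and is non-negative elsewhere. Let $\rho_i$ and $\kappa_i$ be the numbers of cells of $Z$ in row $i$ and in column $i$. For $\alpha<i<\beta$, the set $Z$ contains $(1,i),\dots,(X,i)$, so $\kappa_i\ge X\ge Y\ge\rho_i$. Also $\kappa_i=0$ for $i\notin[\alpha,\beta]$. Therefore
\[
\sum_{(x,y)\in Z}\bigl(a(x)-a(y)\bigr)=\lambda S+\sum_i b(i)(\rho_i-\kappa_i)\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rows}
Suppose that $h$ ends with a straight ascent from a valley of height $-L\le-2$ to a height $H\ge L-2$. Let $R$ be the set of filled cells with $y\le Y-2$, ordered by decreasing $x$, and within a row by increasing $y$. If $|R|\ge2L-1$ and the first $2L-1$ cells of $R$ have level at most $L-1$, then $h$ is not final.
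\end{lemma}

\begin{proof}
Put $p=Y-L$, so that $X=p+L+H$. The set $R$ lies in the rows $x<p$, and the empty cells of column $Y-1$ are those with $p\le x\le X$. Empty the set $R'$ of the first $2L-1$ cells of $R$, and fill the cells $(x,Y-1)$ with $p\le x\le p+2L-2$. The new set of filled cells is monotone and has the same size. The last height to change goes from $L-2$ to $L$, so (I2) holds. The first coordinates of the newly filled cells are symmetric about $Y-1$, so their total weight is non-negative by convexity. It suffices to show that $R'$ has non-positive total weight.

The set $R'$ consists of some entire rows of $R$, followed by all or part of one last row $x^*$. In each row its levels are consecutive integers not exceeding $L-1$; let $S_x$ be their sum in row $x$. In an entire row the least level is $x-Y+2\le1-L$, so $S_x\le0$ for $x>x^*$.

List the $2L-1$ levels of $R'$ row by row, each row in increasing order and row $x^*$ last. The $i$th entry is at most $i-L$. For the entire rows this holds because each starts at $1-L$ or below, and for the last row because the list ends at $L-1$ or below. Hence $\sum_x S_x\le0$.

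The function $\delta(x)=a(x+1)-a(x)$ is non-negative and non-decreasing, and $a(x)-a(y)\le\delta(x)(x-y)$ for all $x,y$. The weight of $R'$ is thus at most
\[
\sum_x\delta(x)S_x\le\delta(x^*)\sum_x S_x\le0.\qedhere
\]
\end{proof}

\section{Routine computations}

We finish with the identity used in Lemma~\ref{lem:reflect} and the three facts needed for the equality cases.

\begin{lemma}\label{lem:sum}
Suppose that an initial segment of the sequence $\mathcal S(L,H)$ from~\eqref{eq:blocks} has $L^2-T(H)+d$ terms and contains exactly $j$ complete blocks, where $1\le j\le L-1$. Then its sum is at least $jd$.
\end{lemma}

\begin{proof}
Let $S$ be the sum, and let $w$ be the number of terms taken from block $j+1$. Block $i$ has $L+H+i$ terms, with mean $(H-L+3i-1)/2$. Subtracting $j$ from every term gives
\begin{align*}
S-j\bigl(L^2-T(H)+d\bigr)
&=\frac12\sum_{i=1}^j(L+H+i)(H-L+3i-1-2j)+T(w)-Lw\\
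&=\frac j2\bigl(H^2+H-L^2-Lj\bigr)+T(w)-Lw.
\end{align*}
Here we used $\sum_{i=1}^j(3i-1-2j)=j(1-j)/2$ and $\sum_{i=1}^j i(3i-1-2j)=0$. Rearranging,
\[
S=jd+\frac{L(j-1)(L-j-1)}2+\frac{(L-w)(L-w-1)}2.
\]
The second term is non-negative by assumption, and the third because $L-w$ is an integer.
\end{proof}

\begin{lemma}\label{lem:equality}
Let $r\ge4$. If $h'$ improves $h$ and their graphs have the same value of $\Psi_r$, then the number $\mu$ in \textup{(I2)} is at most $r-2$.
\end{lemma}

\begin{proof}
Let $a_c(x)=\max\{x-c,0\}$. Counting $(r-2)$-subsets of $\{1,\dots,x\}$ by their second largest element gives
\[
\binom x{r-2}=\sum_{c\ge r-3}\binom{c-1}{r-4}a_c(x).
\]
Each $a_c$ is a weight function, so (I1) forces $V_{a_c}(h')=V_{a_c}(h)$ for all $c\ge r-3$. If $\mu\ge r-1$, take $c=\mu-2$. The corresponding function $A$ vanishes below $\mu$ and has $A(\mu)=1$. Numbers above $\mu$ occur equally often in the two walks, so (I2) gives $V_{a_c}(h')>V_{a_c}(h)$, a contradiction.
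\end{proof}

\begin{lemma}\label{lem:clique}
Let $k\ge r\ge3$. If $K_r(G_{vw})=K_r(G)$ and $G_{vw}$ has a clique on $k$ vertices, then so does $G$. The same holds for $I_r$ and independent sets.
\end{lemma}

\begin{proof}
Map an $r$-clique $S$ of $G$ to itself if it is a clique of $G_{vw}$, and to $S-v+w$ otherwise. In the second case the image is a clique of $G_{vw}$ but not of $G$. So this is an injection into the $r$-cliques of $G_{vw}$, and by assumption a bijection.

Let $Q$ be a $k$-clique of $G_{vw}$ that is not a clique of $G$. Then $Q$ contains a new edge $wz$, and $v\notin Q$. If $Q-w+v$ is not a clique of $G$, then some $z'\in Q-w$ is not adjacent to $v$ in $G$. An $r$-subset of $Q$ containing $w,z,z'$ then lies outside the image of the map, a contradiction. Taking complements gives the second statement.
\end{proof}

\begin{lemma}\label{lem:CP}
If $r\ge4$, $u\ge r-1$ and $2u-r+2\le t<2u$, then $\Psi_r(C(n,m))>\Psi_r(P(n,m))$.
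\end{lemma}

\begin{proof}
Here $t_1=u$ and $u-t_2\le r-2$, so subtracting~\eqref{eq:P} from~\eqref{eq:C} gives
\[
\frac t{r-1}\binom{t-1}{r-2}-t\binom{u-1}{r-2}+2\binom u{r-1}.
\]
The last term is positive. With $d=u-r+1\ge0$, we have $t-1\ge2d+r-1$, and hence
\[
\binom{t-1}{r-2}\Big/\binom{u-1}{r-2}\ge\prod_{i=1}^{r-2}\frac{2d+1+i}{d+i}\ge\prod_{i=1}^{r-2}\frac{i+1}i=r-1.
\]
So the first two terms have a non-negative sum.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFNW} B.~M. \'Abrego, S.~Fern\'andez-Merchant, M.~G. Neubauer and W.~Watkins, Sum of squares of degrees in a graph, arXiv:0808.2234.
\bibitem{AK} R.~Ahlswede and G.~O.~H. Katona, Graphs with maximal number of adjacent pairs of edges, \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978), 97--120.
\bibitem{BCP} D.~Bal, J.~Cutler and L.~Pebody, Nordhaus--Gaddum inequalities for the number of cliques in a graph, arXiv:2406.03355.
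\bibitem{BGLMMV} J.~Balogh, A.~Grzesik, B.~Lidick\'y, T.~Molla, D.~Mubayi and J.~Volec, Maximizing $K_r+I_r$ in graphs with fixed edge density, arXiv:2609.08194.
\bibitem{Csikvari} P.~Csikv\'ari, Applications of the Kelmans transformation: extremality of the threshold graphs, \emph{Electron. J. Combin.} 18 (2011), P182.
\bibitem{FKKT} P.~Frankl, M.~Kato, G.~O.~H. Katona and N.~Tokushige, Two-colorings with many monochromatic cliques in both colors, \emph{J. Combin. Theory Ser. B} 103 (2013), 415--427.
\bibitem{Goodman} A.~W. Goodman, Triangles in a complete chromatic graph, \emph{J. Austral. Math. Soc. Ser. A} 39 (1985), 86--93.
\bibitem{HLNPS} H.~Huang, N.~Linial, H.~Naves, Y.~Peled and B.~Sudakov, On the densities of cliques and independent sets in graphs, \emph{Combinatorica} 36 (2016), 493--512.
\bibitem{Kelmans} A.~K. Kelmans, On graphs with randomly deleted edges, \emph{Acta Math. Acad. Sci. Hungar.} 37 (1981), 77--88.
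\bibitem{KR} N.~Kuzmanovski and J.~Radcliffe, Reflect-push methods part I: two dimensional techniques, arXiv:2307.05315.
\bibitem{Olpp} D.~Olpp, A conjecture of Goodman and the multiplicities of graphs, \emph{Australas. J. Combin.} 14 (1996), 267--282.
\end{thebibliography}

\end{document}
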